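# Edge binding of a mobile impurity in a long Hubbard chain and the role of the bath pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of short open Hubbard chains has shown that an attractive mobile impurity moves to the end sites at strong coupling, and to the second sites at intermediate coupling. The second effect was attributed to finite-size Friedel oscillations. We treat the same model analytically for long chains, using the known Bethe-ansatz energies of the bath alone. We prove that a strongly attractive impurity is exponentially bound to the ends, uniformly in the length, in a range that includes quarter filling for all $U\ge3t$. At low filling we obtain its limiting density profile for every $U>0$. Second-site localization then survives the thermodynamic limit, and it is caused by the pressure of the bath.

## I. Introduction

A mobile impurity in a quantum gas usually forms a polaron that travels through the whole sample [1]. A wall can change this. Boundary bound states have been derived for a weakly interacting Bose gas [2], and an edge-localization transition has been found numerically at stronger interactions [3].

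For lattice fermions, Isaule *et al.* [4] diagonalized an impurity coupled to an open Hubbard chain, mostly with twelve sites at quarter filling. At strong attraction the impurity occupies the end sites, which they call hole phase separation (hPS). At intermediate attraction it occupies the second sites, which they call the Friedel attractive (FA) regime. They caution that effects of Friedel oscillations may be hard to observe in large lattices. Rigorous segregation theorems based on surface energies are known for a static or very heavy species in a noninteracting Fermi sea [5,6]. They do not apply here, since the masses are equal and the bath interacts.

In this work we establish hPS with bounds that do not depend on the length. We then solve the strong-coupling problem at low filling, which locates the FA–hPS boundary and identifies its mechanism. We combine the surface-energy idea of Refs. [5,6] with the edge shift of bound clusters known from few-boson systems [7]. The main task is to control the motion of the impurity in a gapless interacting bath.

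Section II gives the model and the published results that we use. Section III treats strong attraction, Sec. IV treats low filling, and Sec. V concludes. Estimates that concern only the bath are proved in the appendices.

## II. Model

### A. Hamiltonian and setup

We set $t=1$ and write the impurity coupling as $U_{fI}=-g<0$. The Hamiltonian on $M$ sites is

$$
H=-\sum_{j=1}^{M-1}\Big(\sum_\sigma c^\dagger_{j\sigma}c_{j+1,\sigma}+a_j^\dagger a_{j+1}+{\rm h.c.}\Big)+U\sum_jD_j-g\sum_j\hat n_j\hat n_{j,I}. \tag{1}
$$

Here $U>0$, $\hat n_j=\hat n_{j\uparrow}+\hat n_{j\downarrow}$, $D_j=\hat n_{j\uparrow}\hat n_{j\downarrow}$ and $\hat n_{j,I}=a_j^\dagger a_j$. There is one impurity, and there are $\lfloor\nu M\rfloor$ fermions of each spin, with $0<\nu<1/2$.

In the Fock basis ordered by species and site, every hop has matrix element $-1$. By the Perron–Frobenius theorem, the ground state $\Psi$ is unique and has positive coefficients. The same holds for the bath alone at fixed particle numbers. The profile $n_I(j)=\langle\hat n_{j,I}\rangle$ is therefore reflection symmetric. We write $d_j=\min(j-1,M-j)$ for the distance to the nearest end.

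### B. Exact energies of the bath

Let $S(z)=1/[U\cosh(2\pi z/U)]$, and let $R$ be its convolution with the normalized Lorentzian of half width $U/4$. Both functions are positive, even and decreasing in $|z|$, with integral $1/2$. Also $R(0)=2\ln2/(\pi U)$.

The Lieb–Wu equations [8] determine a cutoff $Q$ and the chemical potential $\mu>-2$ through

$$
\rho(k)=\frac1{2\pi}+\cos k\int_{-Q}^Q R(\sin k-\sin k')\rho(k')\,dk',\qquad \int_{-Q}^Q\rho\,dk=2\nu, \tag{2}
$$

$$
y(k)=2\cos k+\mu+\int_{-Q}^Q R(\sin k-\sin k')\cos k'\,y(k')\,dk',\qquad y(\pm Q)=0. \tag{3}
$$

Here $\rho>0$ is the root density and $-y$ is the dressed energy.

Let $K_L$ be the Hamiltonian of an open Hubbard chain of $L$ sites minus $\mu\hat N$. Let $\Omega_p(L)$ be the lowest eigenvalue of $K_L-p\hat n_1$ over all particle numbers, and put $\Omega=\Omega_0$.

We take two results from the Bethe-ansatz solution of the open chain [9,10]; see Eqs. (2.9) and (4.9) of Ref. [10] at zero field. They are quoted here and not reproved.

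**(i)** For $0\le p<1$ and $L\to\infty$,

$$
\Omega_p(L)=-PL+f_p+o(1),\qquad P=\frac1{2\pi}\int_{-Q}^Qy\,dk, \tag{4}
$$

$$
f_p=\frac{\mu+2}{2}+\frac12\int_{-Q}^Qy\cos k\,S(\sin k)\,dk-\frac1{2\pi}\int_{-Q}^Qy\,(1+\delta_p')\,dk, \tag{5}
$$

where $\delta_p(k)=\arg(1-pe^{-ik})$. Thus $P$ is the pressure and $f_p$ is the surface energy of the two ends.

**(ii)** The lowest eigenvalue of $K_L$ with $\nu L+O(1)$ fermions of each spin is $\Omega(L)+o(1)$.

A product trial state also gives $\Omega(a+b)\le\Omega(a)+\Omega(b)$. From now on we use $K=H-\mu\hat N$, with ground energy $E_0$. Since the particle numbers are fixed, this only shifts $H$ by a constant.

### C. Particle-hole symmetry

The map $c_{j\sigma}\to(-1)^jc^\dagger_{j\sigma}$ preserves $n_I$ and sends $(U_{fI},\nu)$ to $(-U_{fI},1-\nu)$ [4]. Each result below therefore also holds for a repulsive impurity at filling $1-\nu$.

## III. Strong attraction

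The relevant energies are

$$
\Lambda=U-2\mu+P,\qquad \Delta=2f_p-f_0. \tag{6}
$$

**Theorem 1.** *Suppose that $\Lambda>2$, and that $\Delta>0$ for some $p$ with $2/[\Lambda(\Lambda-1)]<p<1$. If $g>U+7+16/\Delta$, there are $C,\kappa>0$, independent of $M$, such that*

$$
n_I(j)\le Ce^{-2\kappa d_j}\qquad\text{for all } j. \tag{7}
$$

*The hypotheses on $\Lambda$ and $\Delta$ hold in each of these cases:*

1. *$\nu\le1/4$ and $U\ge3$;*
2. *$\nu\le1/8$ and any $U>0$;*
3. *any $\nu<1/2$ and sufficiently large $U$.*

*For $\nu=1/4$ and $U\ge4$, the condition $g\ge U+87$ suffices.*

The listed cases are verified in Appendix A. We now prove the first statement.

### A. Double occupation at a border

At large $g$ the impurity binds two fermions into a trimer, which cuts the chain. The cut is not static even at $g=\infty$, because the impurity can hop onto a neighboring doubly occupied site. We will bound this motion by a term $-D_1$ at the ends facing the trimer. We first compare that term with an integrable boundary potential:

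$$
K_L-D_1\ge\Omega_p(L)\qquad\text{for all large }L. \tag{8}
$$

Write $K_L-\Omega_p(L)$ in blocks. Let $A$ be the block with $D_1=1$, let $B$ be the block with $D_1=0$, and let $X$ map the second subspace to the first. By Eq. (4),

$$
A\ge U-2\mu+\Omega(L-1)-\Omega(L)=\Lambda+o(1).
$$

Let $O_1$ project onto single occupation of site 1. Then $X=XO_1$ and $XX^\dagger=D_1(2-\hat n_2)$, so $X^\dagger X\le2O_1$.

Since $O_1\le\hat n_1$, the operator $K_L-pO_1-\Omega_p(L)$ is nonnegative. Its Schur complement gives $B-X^\dagger A^{-1}X\ge pO_1$. Hence

$$
B-X^\dagger(A-1)^{-1}X\ \ge\ pO_1-X^\dagger[A(A-1)]^{-1}X\ \ge\ 0
$$

for large $L$, by the choice of $p$. Together with $A-1>0$, this proves Eq. (8).

### B. Energy cost of leaving the border

Let $\Pi$ project onto states with two fermions on the impurity site, and put $\bar\Pi=1-\Pi$ and $e_T=U-2g-2\mu$. Then

$$
\Pi K\Pi=\Pi\Big[e_T+\sum_j\hat n_{j,I}\big(K^{\rm left}_{j-1}+K^{\rm right}_{M-j}\big)\Big]+T_D, \tag{9}
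$$

where the remaining impurity hopping obeys

$$
T_D=-\sum_jD_jD_{j+1}(a_j^\dagger a_{j+1}+{\rm h.c.})\ \ge\ -\Pi\sum_j\hat n_{j,I}(D_{j-1}+D_{j+1}). \tag{10}
$$

Fermion hops through the impurity site have norm at most $2\sqrt2$, and impurity hops have norm at most 2. Using $\mu>-2$ and the subadditivity of $\Omega$, we get

$$
\bar\Pi K\bar\Pi\ge[e_T+\Omega(M-1)+g-U-7]\,\bar\Pi. \tag{11}
$$

In $\bar\Pi K\Pi$ the two spin terms have orthogonal ranges, and each has norm at most $\sqrt2$. Adding the impurity term gives $\|\bar\Pi K\Pi\|\le4$. The off-diagonal part of $K$ is therefore at least $-\eta\Pi-(16/\eta)\bar\Pi$ for any $\eta>0$. We choose

$$
16/(g-U-7)<\eta<\Delta.
$$

A trial state with the trimer on site 1 gives $E_0\le e_T+\Omega(M-1)+o(1)$, by result (ii).

For a trimer far from both ends, apply Eq. (8) to both segments. The terms proportional to $P$ cancel, and the resulting lower bound exceeds the trial energy by an amount tending to $\Delta-\eta>0$. Near the ends, the same difference is at least $-2-\eta-o(1)$.

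Hence there are $\gamma,C_0,m>0$ such that, for all large $M$,

$$
K-E_0\ge\gamma-C_0\sum_{d_j<m}\hat n_{j,I}. \tag{12}
$$

### C. Density profile

We use an exponential weight, following Agmon [11]. Let $F=\sum_jF_j\hat n_{j,I}$ with $F_j=e^{\kappa d_j}$. Only the impurity hopping fails to commute with $F$, so

$$
\langle F\Psi|K-E_0|F\Psi\rangle=\sum_j(F_j-F_{j+1})^2\langle a_j^\dagger a_{j+1}\rangle\le2(\cosh\kappa-1)\|F\Psi\|^2. \tag{13}
$$

Choose $2(\cosh\kappa-1)=\gamma/2$. Equations (12) and (13) give

$$
\sum_je^{2\kappa d_j}n_I(j)\le2C_0e^{2\kappa m}/\gamma.
$$

The finitely many smaller values of $M$ are absorbed into $C$. This proves Eq. (7). ∎

## IV. Low filling

We now fix $U>0$, take $M\to\infty$, and then take $\nu\to0$ with $g=g(\nu)$. Error terms refer to this order of limits, and constants may depend on $U$. Three energies compete:

$$
P\simeq\frac{16\pi^2}{3}\nu^3,\qquad V=\frac2{g-U}+\frac1{2g},\qquad J=\frac4{g^2}. \tag{14}
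$$

The first is the pressure (Appendix A). The second is the energy per bond that the trimer gains from virtual hops. The third is its hopping amplitude.

**Theorem 2.** *In each case below, $\limsup_{M\to\infty}|2n_I(j)-u_j^2|\to0$ for every fixed $j$, where $\sum_{j\ge1}u_j^2=1$.*

- **(a) hPS.** *If $V/P\to v<1$, then $u_j=\delta_{j1}$.*
- **(b) FA.** *If $V/P\to v\in(1,\infty]$ and $J/P\to0$, then $u_j=\delta_{j2}$.*
- **(c) Wannier–Stark regime.** *If $J/P\to\zeta\in(0,\infty)$, then*

$$
u_j\propto\mathcal J_{\alpha+j-1}(2\zeta), \tag{15}
$$

*where $\mathcal J$ is the Bessel function and $\alpha$ is the largest solution of $\mathcal J_\alpha(2\zeta)=0$.*

*In all three cases, Eq. (7) holds at each sufficiently small $\nu$.*

The FA–hPS boundary thus lies at $V=P$. Restoring units, it is

$$
|U_{fI}|\simeq\frac{5t^2}{2P}\simeq\frac{15\,t}{32\pi^2\nu^3}. \tag{16}
$$

In all three cases $1/g=O(\nu^{3/2})$. Errors of order $\nu^4$, $\nu^2/g$ and $g^{-3}$ are therefore $o(P)$.

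### A. Effective Hamiltonian

Write $K=-2g+g\Gamma+Y$, where $\Gamma=\sum_j\hat n_{j,I}(2-\hat n_j)$ has eigenvalues $0,1,2$.

Call an operator *attached* if it is a sum over $j$ of uniformly bounded terms, each acting within a fixed distance of $j$ and vanishing unless the impurity is in that region. There is only one impurity, so its norm is bounded uniformly in $M$. The part of $Y$ that changes $\Gamma$ is attached. So is the commutator of an attached operator with $Y$, with $\Gamma$, or with another attached operator.

Three steps of the Schrieffer–Wolff iteration [12] therefore give an attached anti-Hermitian generator $G=O(1/g)$. It respects the symmetries of $K$, and $\tilde K=e^GKe^{-G}$ is block diagonal in $\Gamma$ up to a remainder $O(g^{-3})$. The remainder is bounded by nested commutators of attached operators, so the estimate holds in norm, uniformly in $M$. No gap in the bath is needed.

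Let $r$ exceed the range of the generated terms. If no other fermion lies within distance $r$ of the trimer, those terms act as in the three-particle problem:

- A virtual hop costs $g-U$ for either fermion and $2g$ for the impurity. This gives $-V$ per adjacent bond.
- The six orders in which the three particles can cross a bond give the amplitude $-2(\tfrac12+1+\tfrac12)/g^2=-J$.

The trimer block is consequently

$$
\Pi\tilde K\Pi=\Pi K\Pi-V\Pi\sum_jz_j\hat n_{j,I}-JT_3+Z+O(g^{-3}). \tag{17}
$$

Here $z_j$ is the number of neighbors of site $j$, and $T_3$ moves the trimer to an empty neighboring site.

The Hermitian operator $Z$ has norm at most $\epsilon=O(1/g)$ and annihilates isolated trimers. Hence $\pm Z$ is at most $\epsilon$ times the number of other fermions within distance $r$. The blocks with $\Gamma\ne0$ still obey Eq. (11), up to $O(1/g)$.

### B. Lower bound

By Eq. (10), both $T_D$ and $Z$ can be bounded by subtracting

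$$
W=D_1+\epsilon\sum_{x\le r}\hat n_x
$$

from each segment, with $x$ counted from the trimer. Appendix B proves, uniformly in $L$ and for each fixed integer $m$,

$$
K_L-W\ge\Omega(L)-O(\nu^4+\nu^2/g), \tag{18}
$$

$$
\Omega(L)+PL\ge P\min(L,m)-O(\nu^4). \tag{19}
$$

Apply Eq. (18) to both segments. Then use Eq. (19) for the shorter one and Eq. (4) for the longer one.

Put $E_*=e_T+\Omega(M-1)-2V$. For a normalized state, let $\psi_j$ be the norm of its component with the trimer at $j$. We obtain

$$
\langle\tilde K\rangle-E_*\ge\sum_j\big[P\min(d_j,m)+V\delta_{d_j,0}\big]\psi_j^2-2J\sum_j\psi_j\psi_{j+1}+\frac g2\langle\bar\Pi\rangle-o(P). \tag{20}
$$

### C. Upper bound

To retain the hopping $J$, the bath states for different trimer positions must nearly coincide. We build all of them from one state.

Let $\Phi$ be the ground state of the remaining fermions on sites $2,\dots,M$, relabeled $x=1,\dots,M-1$. Appendix B shows that, for fixed $x$,

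$$
\langle\hat n_x\rangle_\Phi\le x^2P+o(P). \tag{21}
$$

Fix an integer $\ell$. For $0\le a<\ell$ define

$$
h_a(x)=\frac{\ell\,\max(x-a,0)}{(\ell-a)\,x}\quad(x\le\ell),\qquad h_a(x)=1\quad(x\ge\ell).
$$

Let $\chi_a=h_a(x_{\min})\Phi$, where $x_{\min}$ is the position of the leftmost fermion. This state has no fermions on $x\le a$, and $\|\chi_a-\Phi\|=o(1)$.

A hop changes $x_{\min}$ between $x$ and $x+1$ only if it crosses that bond. By the identity used in Eq. (13), the excess energy of $\chi_a$ over $\Phi$ is, for $a\ge1$, at most

$$
\sum_{x=a}^{\ell-1}[h_a(x+1)-h_a(x)]^2\sqrt{\langle\hat n_x\rangle\langle\hat n_{x+1}\rangle}\le\frac{Pa\ell}{\ell-a}+o(P).
$$

For $a=0$ it vanishes.

Now take any normalized real sequence $u_j$ of finite support. Superpose, with amplitudes $u_j$, the states with the trimer at $j$ and the bath in the normalized state $\chi_{j-1}$.

No fermion lies to the left of the trimer, so $\langle T_D\rangle=0$. Also $\langle Z\rangle=o(P)$, and the bath overlaps in $\langle T_3\rangle$ tend to one. Letting $\ell\to\infty$ after the other limits gives

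$$
E_0-E_*\le\sum_{j\ge1}\big[P(j-1)+V\delta_{j1}\big]u_j^2-2J\sum_{j\ge1}u_ju_{j+1}+o(P). \tag{22}
$$

### D. Density profile

Apply Eq. (20) to $e^G\Psi$. This state is reflection symmetric and differs from $\Psi$ by $O(1/g)$.

In cases (a) and (b) we have $J=o(P)$. With $m=2$, the energies in Eq. (20) are $V$ on the end sites, $P$ on the second sites and $2P$ elsewhere. Equation (22) gives $E_0-E_*\le\min(V,P)+o(P)$. All the weight therefore concentrates on the cheaper pair of sites.

In case (c) we have $V/P\to\infty$ and $E_0-E_*\le P+o(P)$. By Eq. (20), the weights on the end sites and in $\bar\Pi$ vanish. The limiting weight at $d_j\ge m$ is at most $(1+2\zeta)/m$. Every subsequential limit $u$ of $\sqrt2\,\psi_j$ is thus normalized and has $u_1=0$.

Letting $m\to\infty$ and comparing with Eq. (22) shows that $u$ is the unique ground state of

$$
(j-1)u_j-\zeta(u_{j-1}+u_{j+1})=-\alpha u_j,\qquad j\ge2,\quad u_1=0.
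$$

This is the Wannier–Stark problem with a wall [13]. The Bessel recurrence gives its decaying solution, Eq. (15).

Finally, for $m>2J/P+3$, Eqs. (20) and (22) give Eq. (12) for $\tilde K$, with $\gamma=P$. Transforming back conjugates the projector in Eq. (12) by $e^{-G}$. The argument of Sec. III C still applies, because

$$
\Big\|\sum_{d_j<m}\hat n_{j,I}\,e^GF\Big\|\le e^{\kappa m}\exp\|F^{-1}GF\|
$$

is bounded uniformly in $M$. This proves Theorem 2. ∎

### E. Pressure and Friedel oscillations

Moving the trimer one site inward compresses the bath and costs $P$. The first step also gains $V$, because the trimer acquires a second bond. Later steps gain nothing, which selects the second site.

No Friedel maximum lies there at low filling. Appendix B shows that the unperturbed bath density increases strictly over the first $\simeq1/(4\nu)$ sites.

As a rough check outside the range of the theorem, consider $M=12$, $\nu=1/4$ and $U=4$. Replace $P$ by the cost of compressing four fermions from eleven sites to ten. This cost is $0.125$ for free fermions and $0.336$ for impenetrable ones. The condition $V=P$ then gives $g\approx23$ and $g\approx11$, respectively. These values bracket the crossover $g\approx16$ reported in Ref. [4].

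## V. Conclusions

Starting from the published energies of the open Hubbard chain, we have proved that hole phase separation binds the impurity to the ends of arbitrarily long chains. At low filling, decreasing the attraction takes the impurity from the first site to the second, and then to a Bessel profile. All three regimes follow from the bath pressure and the virtual hopping of the trimer.

The results have three limitations:

- The coupling threshold in Theorem 1 is sufficient but lies well above the crossover seen in small chains.
- We have not verified the hypotheses of Theorem 1 for $U<3t$ with $1/8<\nu\le1/4$. Nor does Theorem 2 decide whether the FA regime survives at quarter filling.
- A repulsive impurity below half filling is not covered.

## Appendix A: Sign of the surface energy

Integrating Eq. (2) gives

$$
2\pi\nu\,[1-2R(0)]\le Q\le2\pi\nu. \tag{A1}
$$

Assume $\nu\le1/4$, so that $Q\le\pi/2$, and set $w=-y'$ on $[0,Q]$. Differentiating Eq. (3) and integrating by parts gives

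$$
w(k)=2\sin k+\cos k\int_0^Q[R(\sin k-\sin k')-R(\sin k+\sin k')]\,w(k')\,dk'.
$$

The kernel is nonnegative and has $L^1$ operator norm at most $1/2$. Hence

$$
2\sin k\le w(k)\le2\sin k+R(0)\,y(0)\cos k. \tag{A2}
$$

In particular, $y$ is nonnegative and decreasing in $|k|$.

Equation (3) at $k=Q$ gives $\mu\le-2\cos Q$. At $k=0$ it gives $y(0)\le2(\mu+2)\le4$. Since $\pi P=\int_0^Qkw\,dk$,

$$
\Lambda\ge U+4\cos Q+\frac2\pi(\sin Q-Q\cos Q). \tag{A3}
$$

The right side decreases with $Q$.

For $\nu\to0$, Eqs. (3), (A1) and (A2) give $Q\simeq2\pi\nu$, $\mu+2\simeq Q^2$ and $P\simeq2Q^3/(3\pi)$. This is the pressure in Eq. (14).

Now regard $y$ as a function of $z=\sin k$, extended by zero. The overlap of two even decreasing functions is largest at zero relative shift, and $R$ is an average of shifts of $S$. Therefore

$$
\mu+2+\int yS\,dz\ \ge\ \mu+2+\int yR\,dz=y(0).
$$

Insert this in Eq. (5), integrate by parts, and use $\delta_p\le\arcsin p$. The result is

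$$
\pi\Delta\ge\int_0^Qw(k)(b-k)\,dk,\qquad b=\frac\pi2-2\arcsin p.
$$

Equation (A2) then gives

$$
\pi\Delta\ge
\begin{cases}
2\int_0^Q(b-k)\sin k\,dk>0,&Q\le b,\\[2pt]
2(b-1)-\tfrac23R(0)\,(\pi/2-b)^3,&Q>b.
\end{cases} \tag{A4}
$$

In the second line we extended the integral to $\pi/2$ and used $\int_b^{\pi/2}(k-b)\cos k\,dk\le(\pi/2-b)^3/6$.

Equations (A1) and (A3) allow the following choices.

| Range | Lower bound on $\Lambda$ | $p$ | Lower bound on $b$ |
|---|---|---|---|
| $\nu\le1/8,\ U>0$ | 2.92 | 0.36 | 0.83 |
| $\nu\le1/4,\ U\ge3$ | 3.63 | 0.21 | 1.14 |
| $\nu=1/4,\ U\ge4$ | 4.63 | 0.125 | 1.32 |

In the first row $Q\le\pi/4<b$, so $\Delta>0$. In the second row, the second line of Eq. (A4) exceeds $0.27$, so again $\Delta>0$.

In the third row Eq. (A1) gives $Q>1.2$, and both lines of Eq. (A4) exceed $0.63$. Hence $\Delta>1/5$, and $g\ge U+87$ suffices.

Finally, fix any $\nu<1/2$ and let $U\to\infty$. Then $R,S\to0$ uniformly, $Q\to2\pi\nu$ and $\Lambda\to\infty$. We may take $p\to0$, so that

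$$
\Delta\to1-\cos Q-\frac2\pi(\sin Q-Q\cos Q).
$$

This expression vanishes at $Q=0$ and $Q=\pi$ and has derivative $(1-2Q/\pi)\sin Q$. It is therefore positive in between.

## Appendix B: The bath near a border at low filling

### 1. Occupations

Let $\Phi$ be a normalized eigenvector of $K_L-W$, or of $K_L$, whose eigenvalue is within $\nu^2$ of the bottom of the spectrum on Fock space. For small $\nu$ and $\epsilon$ we claim

$$
v_x:=\|c_{x\sigma}\Phi\|\le Cx\nu,\qquad v_{x,x'}:=\|c_{x\uparrow}c_{x'\downarrow}\Phi\|\le Cxx'\nu^2. \tag{B1}
$$

We use a lattice version of the Schrödinger inequalities of Ref. [14]. Put $\mu'=\mu+\nu^2$ and $q_x=\max(1-U,0)\,\delta_{x1}+\epsilon\,1_{x\le r}$. Set $v=0$ outside the chain.

Removing particles lowers the energy by at most $\nu^2$. We evaluate that energy change by commuting the Hamiltonian through the annihilation operators, and bound the hopping terms by Cauchy–Schwarz. This gives

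$$
(-\mu'-q_x)\,v_x\le v_{x-1}+v_{x+1}, \tag{B2}
$$

$$
(-2\mu'-q_x-q_{x'})\,v_{x,x'}\le\sum_\pm(v_{x\pm1,x'}+v_{x,x'\pm1}). \tag{B3}
$$

To build a comparison function, choose $s_0=0$, $s_1>r/\min(U,1)$ and $s_{x+1}-s_x=\max(r+1-x,1)$ for $x\ge1$. For small $\epsilon$,

$$
(2-q_x)s_x>s_{x-1}+s_{x+1}\qquad(1\le x\le r).
$$

Let $\phi_x=\sin(\theta s_x)$ with $\theta=\pi/(2s_{x_0})$, where $x_0$ is the largest integer for which $2\cos\theta<-\mu'$. Then $\theta=O(\nu)$ and $\phi_{x_0}=1$.

For $1\le x<x_0$, the function $\phi$ satisfies the strict reverse of Eq. (B2). For $x>r$ this follows from the sine recurrence. For $x\le r$ it follows by expanding in $\theta$.

Thus $v_x/\phi_x$ has no positive interior maximum, and $v_x\le\phi_x$ for $x\le x_0$. The same argument applied to Eq. (B3) gives $v_{x,x'}\le\phi_x\phi_{x'}$, with the boundary values controlled by the one-particle bound. Beyond $x_0$ we use $\|c_{x\sigma}\|\le1$. This proves Eq. (B1).

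In the ground state of $K_L-W$ we now have $\langle W\rangle=O(\nu^4+\epsilon\nu^2)$, which proves Eq. (18).

For the unperturbed bath, result (ii) gives Eq. (B2) with $q_x=0$ and $\mu'=\mu+o(1)=:-2\cos\vartheta$. Induction yields $v_{x+1}/v_x\ge\sin[(x+1)\vartheta]/\sin(x\vartheta)$ while $(x+1)\vartheta<\pi$. The density therefore increases up to $x\simeq\pi/(2\vartheta)\simeq1/(4\nu)$.

### 2. Joining two chains

Take ground states of $K_L$ and $K_{L'}$, with $L,L'\ge m$, having definite particle numbers and nonnegative coefficients. Let $\Phi$ be their product. Place the chains so that they overlap on $m$ sites.

Keep only the set $\mathcal A$ of configurations in which every fermion of the first chain lies strictly to the left of every fermion of the second. This set maps injectively into the configurations of a chain of length $L+L'-m$. The map preserves diagonal energies and all hops within $\mathcal A$, and any additional hop lowers the energy. Therefore

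$$
\Omega(L+L'-m)\le\Omega(L)+\Omega(L')+\frac{\sum\Phi(\mathcal C)\Phi(\mathcal C')}{\|1_{\mathcal A}\Phi\|^2},
$$

where the sum runs over hops from $\mathcal C\in\mathcal A$ to $\mathcal C'\notin\mathcal A$.

In every discarded configuration, and every configuration in the sum, both chains have a fermion within $m+1$ sites of their facing ends. By Eq. (B1) and independence, this event has probability $O(\nu^4)$. Each configuration enters $O(m)$ terms, so the fraction is $O(\nu^4)$.

Letting $L'\to\infty$ and using Eq. (4) proves Eq. (19) for $L\ge m$. For $L<m$, replace $m$ by $L$.

### 3. Density and pressure

Let $\Phi$ be the state of Sec. IV C, with energy $e=\Omega(L)+o(1)$. The variational principle gives $p\langle\hat n_1\rangle\le f_0-f_p+o(1)$. Taking $p\to0$ after $L\to\infty$ yields

$$
\limsup_{L\to\infty}\langle\hat n_1\rangle\le\frac1{2\pi}\int_{-Q}^Qy\cos k\,dk\le P. \tag{B4}
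$$

The vectors $\xi_x=c_{x\sigma}\Phi$ satisfy

$$
\xi_{x+1}+\xi_{x-1}=(K_L-e-\mu)\xi_x+U\hat n_{x,-\sigma}\xi_x,\qquad \xi_0=\xi_{L+1}=0.
$$

By Eq. (B1), the last term has norm at most $Cx^2\nu^2$.

Fix a small $\lambda>0$. Split $\xi_x=\xi_x^>+\xi_x^<$ according to whether $K_L-e$ exceeds $\lambda$. For small $\nu$,

$$
(2+\lambda/2)\|\xi_x^>\|\le\|\xi^>_{x-1}\|+\|\xi^>_{x+1}\|+Cx^2\nu^2.
$$

Comparison with a multiple of $\nu^2(x^2+4/\lambda)$ gives $\|\xi_x^>\|=O(\nu^2)$ at fixed $x$ and $\lambda$.

The low-energy part obeys

$$
\|\xi^<_{x+1}-2\xi^<_x+\xi^<_{x-1}\|\le\lambda\|\xi_x^<\|+Cx^2\nu^2.
$$

Induction in $x$ now gives $\|\xi_x\|\le x(1+C_x\lambda)\|\xi_1\|+O(\nu^2)$. Square this bound, sum over spin, and use Eq. (B4) and $\nu^2=o(\sqrt P)$. Letting $\lambda\to0$ last proves Eq. (21).
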